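# Affine Schur–Weyl duality beyond the stable range

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the affine and degenerate affine Hecke algebras have the double centralizer property on tensor space in every degree, for every rank $N\ge2$, every parameter and every commutative ground ring. This follows from an exact homological formula valid for all Hecke symmetries. Over a field, the Schur algebra can be replaced by the Yangian or the quantum loop algebra, even in positive characteristic or at a root of unity. We also disprove the fullness conjecture of Davydov and Molev for $\mathfrak{gl}_N(A)$ for every $N$. Over an algebraically closed field of characteristic zero, we determine the finitely generated commutative algebras $A$ for which it holds.

## 1. Introduction

### 1.1. Setting

Let $k$ be a nonzero commutative ring, $q\in k^\times$ and $\theta=q-q^{-1}$. Let $F_n$ be the Hecke algebra of $\mathfrak S_n$, with generators satisfying $(t_i-q)(t_i+q^{-1})=0$. We treat two cases together:

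- **affine:** $P=k[y_1^{\pm1},\dots,y_n^{\pm1}]$ and $\hbar=0$;
- **degenerate:** $P=k[y_1,\dots,y_n]$, $q=1$ and $\hbar\in k$.

Put $\beta(y)=\hbar-\theta y$ and $\partial_if=(f-s_if)/(y_i-y_{i+1})$. The affine, or degenerate affine, Hecke algebra is $H=H_n=P\otimes F_n$, with
$$t_if=s_i(f)t_i+\beta(y_{i+1})\partial_if\qquad(f\in P).\tag{1}$$
The subalgebra $Z=P^{\mathfrak S_n}$ is central.

A *Hecke symmetry* is a free $k$-module $V$ with basis $e_1,\dots,e_N$, $N\ge1$, together with $c\in\operatorname{End}(V\otimes V)$ satisfying the braid relation and $(c-q)(c+q^{-1})=0$. It makes $V^{\otimes n}$ an $F_n$-module. Set
$$T=H\otimes_{F_n}V^{\otimes n}=P\otimes V^{\otimes n},\qquad S=\operatorname{End}_H(T),\qquad D(M)=M\otimes_HT .$$

The *standard symmetry* sends $e_i\otimes e_j$ to $e_j\otimes e_i$, to $q\,e_i\otimes e_i$, or to $e_j\otimes e_i+\theta\,e_i\otimes e_j$, according as $i<j$, $i=j$ or $i>j$. In this case $S$ is the (degenerate) affine Schur algebra, and $D$ is the Drinfeld or Ginzburg–Reshetikhin–Vasserot functor as constructed by Davydov and Molev [DM].

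We say that $c$ has *threshold* $d$ if, after base change to any field, $F_m$ acts faithfully on $V^{\otimes m}$ exactly when $m\le d$.

- Over a field every $c$ has a threshold, since $m!>N^{2m}$ for large $m$. It is at least $2$ exactly when $c$ is not scalar.
- The standard symmetry has threshold $N$ over any ring. For $m\le N$ the vectors $t_w(e_1\otimes\dots\otimes e_m)$ are independent. For $m>N$ the antisymmetrizer $\sum_w(-q)^{-\ell(w)}t_w$ acts as zero.
- In characteristic zero the super flip on $k^{a|b}$ has threshold $(a+1)(b+1)-1$, by [BR].

### 1.2. Previous results

The functors $D$ go back to [Dr, GRV, CP], and their full faithfulness in the stable range $n\le N$ is classical. Davydov and Molev [DM, §§6–7] state that they are full. They also conjecture [DM, §5] that the analogous functor from wreath products to $\mathfrak{gl}_N(A)$-modules is full for every algebra $A$.

The strongest results known to me are the following.

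- Fu and Hu [FH] prove $H\cong\operatorname{End}_S(T)$ for the standard affine symmetry, $N\ge2$ and all $n$, when $k$ is a field of characteristic zero and $q$ is not a root of unity. This was Conjecture 3.8.8 of [DDF]. They prove injectivity over all rings, and name the integral and root-of-unity cases as future work.
- Fu [Fu] proves the isomorphism for $q=1$ and $N\ge 2$ over unique factorization domains.
- Grimley and Kujawa [GK] prove fullness for $\mathfrak{gl}_N(A)$ in characteristic zero and degrees $n\le N$.

### 1.3. New results

**Theorem A.** *Let $k$ be noetherian and let $c$ have threshold $d$.*

1. *If $n\le d$, then $T$ is a projective $S$-module and $D$ is fully faithful.*
2. *If $n>d$, then $H\to\operatorname{End}_S(T)$ is injective. It is bijective if and only if $d\ge2$, and in that case*
$$\operatorname{Ext}^i_S(T,T)=0\quad(0<i<d-1),\qquad \operatorname{Ext}^{d-1}_S(T,T)\ne0 .$$
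3. *If $n>d$ and $k$ is a field, then $D$ is not full, even on finite-dimensional modules.*

*For the standard symmetry with $N\ge2$, the isomorphism $H\cong\operatorname{End}_S(T)$ holds for all $n$ over every commutative ring.*

The last assertion removes all restrictions on $k$ and $q$ from [FH] and [Fu], and includes the degenerate case. Part 2 extends it to all Hecke symmetries and determines the first nonvanishing self-extension. Part 3 shows that the fullness statements of [DM], read on all modules, require $n\le N$.

**Theorem B.** *Let $k$ be any field, $N\ge2$ and $n\ge1$.*

1. *$\operatorname{End}_{\mathrm Y(\mathfrak{gl}_N)}(V[y]^{\otimes n})$ is the degenerate affine Hecke algebra with $\hbar=1$.*
2. *If $q^2\neq1$, then $\operatorname{End}_{\mathrm U_q(\widehat{\mathfrak{gl}}_N)}(V[y^{\pm1}]^{\otimes n})$ is the affine Hecke algebra.*

Both quantum groups are taken in RTT form, without divided powers. Their actions are specified in §4, where the theorem is proved for every non-scalar Hecke symmetry.

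For the last theorem, let $k$ be algebraically closed of characteristic zero, and let $A$ be a unital $k$-algebra. Put
$$W_n=A^{\otimes n}\rtimes\mathfrak S_n,\qquad T_n=(A\otimes k^N)^{\otimes n},\qquad \mathfrak{gl}_N(A)=\operatorname{End}_A(A\otimes k^N).$$
The functor in the Davydov–Molev conjecture is $SW_N(M)=M\otimes_{W_n}T_n$. It is full on the tensor powers of the generating object exactly when all the maps
$$\rho_n:W_n\to\operatorname{End}_{\mathfrak{gl}_N(A)}(T_n)$$
are surjective.

**Theorem C.** *Fix $N\ge1$. In parts 1 and 2, let $A$ be commutative and finitely generated.*

1. *All $\rho_n$ are surjective if and only if $A\cong k[x]/(f)\times A'$, where $f\ne0$ and*
$$N\cdot\dim A'/\mathfrak p\ge2\quad\text{for every associated prime }\mathfrak p\text{ of }A'.$$
*Either factor may be zero. For $A=k[a,b]/(a^2,b^2)$, the map $\rho_{N+1}$ is not surjective.*
2. *$SW_N$ is full on all modules if and only if $A\cong k\times\dots\times k$.*
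3. *If $N\ge2$ and $A$ is any algebra that is torsion-free over a central polynomial subalgebra $k[y]$, then all $\rho_n$ are bijective.*

Thus the conjecture fails on tensor powers in the first degree not covered by [GK]. For finite-dimensional $A$, sufficiency in part 1 is Vust's theorem [KP], and necessity is a converse to it. I do not classify noncommutative $A$.

**Sources of the methods.** Localizing over the centre and using the Frobenius property of [BGS] is the strategy that [FH] applies at primes of height one. The invariant computed in §2 is a relative dominant dimension, in the tradition of [AS]. Lemma 3.2 is a version of Lusztig's reduction theorem [Lu]. The residue argument in §4 is modelled on the solution of the quantum inverse scattering problem [MT].

## 2. A depth formula

We use standard facts on depth [BH, §1.2]. For a finite module $B$ over a noetherian ring,
$$\operatorname{grade}(\mathfrak a,B)=\inf_{\mathfrak p\supseteq\mathfrak a}\operatorname{depth}B_{\mathfrak p}.$$
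For a flat local homomorphism of noetherian rings, the depth of the target is the depth of the source plus the depth of the closed fibre.

**Lemma 2.1.** *Let $Z$ be a commutative noetherian ring and $C=(C^0\to C^1\to\cdots)$ a complex of finite free modules. Let $\Sigma=V(\mathfrak a)$ be the closed set of primes at which $C^0\otimes\kappa(\mathfrak p)\to C^1\otimes\kappa(\mathfrak p)$ is not injective. Suppose that $C_{\mathfrak p}$ is split exact for $\mathfrak p\notin\Sigma$. Then, for every finite module $B$,*
$$\inf\{i:\mathrm H^i(C\otimes B)\ne0\}=\operatorname{grade}(\mathfrak a,B).\tag{2}$$

*Proof.* Write $h^i(B)=\mathrm H^i(C\otimes B)$ and let $g$ be the grade. Each $h^i(B)$ is finite and supported in $\Sigma\cap\operatorname{Supp}B$. This settles the case $g=\infty$, and shows that every element of $\mathfrak a$ acts nilpotently on $h^i(B)$.

If $g=0$, some $\mathfrak p\in\Sigma$ is associated to $B$. Then $\kappa(\mathfrak p)\subseteq B_{\mathfrak p}$, so $h^0(B)\neq0$.

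If $0<g<\infty$, choose a $B$-regular element $x\in\mathfrak a$ and use the exact sequences
$$h^{i-1}(B)\to h^{i-1}(B/xB)\to h^i(B)\xrightarrow{x}h^i(B).$$
By induction, the first nonzero $h^j(B/xB)$ has $j=g-1$. For $i<g$, the element $x$ is therefore both injective and nilpotent on $h^i(B)$, so $h^i(B)=0$. It follows that $0\ne h^{g-1}(B/xB)\subseteq h^g(B)$. ∎

The *trace ideal* of an $H$-module $T$ is the sum of the images of all homomorphisms $T\to H$. The module is a *generator* if this ideal is $H$. By Morita's theorem, a generator is finitely generated projective over $S=\operatorname{End}_H(T)$ and satisfies $H=\operatorname{End}_S(T)$.

Now let $H$ be any Frobenius algebra over a noetherian ring $Z$. By this we mean that $H$ is finite free over $Z$ and $H\cong\operatorname{Hom}_Z(H,Z)$ as left $H$-modules. Let $T$ be an $H$-module that is finite free over $Z$. Then $S$ is finite over $Z$, so $T$ has a resolution by finite free $S$-modules. Apply $\operatorname{Hom}_S(-,T)$ to it and prepend the action map of $H$. This gives a complex
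$$C=(H\to T^{a_0}\to T^{a_1}\to\cdots),\qquad C^0=H.$$
The groups $\mathrm H^0(C\otimes B)$ and $\mathrm H^1(C\otimes B)$ are the kernel and cokernel of
$$H\otimes_ZB\to\operatorname{Hom}_S(T,T\otimes_ZB).\tag{3}$$
For $i\ge1$ we have $\mathrm H^{i+1}(C\otimes B)=\operatorname{Ext}^i_S(T,T\otimes B)$.

**Lemma 2.2.** *The complex $C$ satisfies the hypotheses of Lemma 2.1, with*
$$\Sigma=\{\mathfrak p:\ T\otimes\kappa(\mathfrak p)\text{ is not faithful over }H\otimes\kappa(\mathfrak p)\}.$$
*If $\Sigma=\varnothing$, then $T$ is a generator.*

*Proof.* The first differential is $h\mapsto(hv_j)_j$, where the $v_j$ generate $T$ over $S$. Its kernel over $\kappa(\mathfrak p)$ is the annihilator of $T\otimes\kappa(\mathfrak p)$. This identifies $\Sigma$.

If $\mathfrak p\notin\Sigma$, then $H_{\mathfrak p}\to T_{\mathfrak p}^{a_0}$ is split injective over $Z_{\mathfrak p}$. The Frobenius property gives $\operatorname{Hom}_H(-,H)\cong\operatorname{Hom}_Z(-,Z)$, so the map also splits over $H_{\mathfrak p}$. Hence $T_{\mathfrak p}$ is a generator, and Morita's theorem shows that $C_{\mathfrak p}$ is split exact. The last assertion follows because the trace ideal commutes with localization. ∎

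## 3. Proof of Theorem A

We return to the setting of §1.1. Both $H$ and $T$ are finite free over $Z$, because $P$ is.

**Lemma 3.1.** *$H$ is a Frobenius algebra over $Z$.*

*Proof.* Let $w_0$ be the longest permutation. The pairing $(f,f')\mapsto\partial_{w_0}(ff')$ on $P$ is perfect over $Z$. For integer polynomials this is the duality of Schubert polynomials [Ma, Ch. V], and it survives base change and inversion of $y_1\cdots y_n$.

Define $\lambda:H\to Z$ by $\lambda(\sum f_wt_w)=\partial_{w_0}f_{w_0}$. If $\ell(v)+\ell(w)\le\ell(w_0)$, then (1) gives
$$\lambda(ft_vt_wf')=\begin{cases}\partial_{w_0}\bigl(f\,w_0(f')\bigr)&vw=w_0,\\0&\text{otherwise.}\end{cases}$$
Thus the pairing $\lambda(hh')$ between $\bigoplus Pt_v$ and $\bigoplus t_wP$ is block triangular with perfect diagonal blocks. ∎

So §2 applies, and it remains to measure $\Sigma=\Sigma_n$. Its formation commutes with base change. In Lemma 3.2 and Proposition 3.3, assume that $k$ is an algebraically closed field.

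Closed points of $\operatorname{Spec}Z$ are multisets $\chi$ of $n$ elements of $k^\times$ (affine case) or of $k$ (degenerate case). Write $H_\chi$ and $T_\chi$ for the fibres. Put
$$g(x,y)=qx-q^{-1}y-\hbar,\qquad \Phi_i=(y_i-y_{i+1})t_i-\beta(y_{i+1}).$$
Relation (1) and the quadratic relation give
$$\Phi_if=s_i(f)\Phi_i,\qquad\Phi_i^2=g(y_i,y_{i+1})\,g(y_{i+1},y_i).\tag{4}$$
Call $a$ and $b$ *linked* if $a=b$ or $g(a,b)g(b,a)=0$. Each value is linked to at most three values.

**Lemma 3.2.** *Suppose $\chi=\chi'\sqcup\chi''$, with no element of $\chi'$ linked to an element of $\chi''$. Then $T_\chi$ is faithful if and only if both $T_{\chi'}$ and $T_{\chi''}$ are faithful.*

*Proof.* Let $n',n''$ be the sizes of $\chi',\chi''$. Put $G=\mathfrak S_{n'}\times\mathfrak S_{n''}$, $Z'=P^G$ and $H'=H_{n'}\otimes H_{n''}\subseteq H$.

The map $\operatorname{Spec}Z'\to\operatorname{Spec}Z$ is multiplication of monic polynomials. Its Jacobian is, up to sign, their resultant, so it is étale at $(\chi',\chi'')$. The idempotent $\epsilon\in Z'_\chi$ of this point therefore satisfies $\epsilon Z'_\chi=k$. Consequently
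$$\epsilon H'_\chi=H_{\chi'}\otimes H_{\chi''},\qquad \epsilon T_\chi=T_{\chi'}\otimes T_{\chi''}.$$

As an element of $P_\chi$, the idempotent $\epsilon$ is supported on the orderings of $\chi$ that list $\chi'$ first. So $\epsilon\,w(\epsilon)=0$ for $w\notin G$. The $P$-bimodule $H/H'$ has a filtration with quotients $Pt_w$, $w\notin G$, in which $t_wf=w(f)t_w$. These quotients are free over $Z$, so the filtration passes to the fibre. Hence $\epsilon H_\chi\epsilon=\epsilon H'_\chi$.

Every simple $H_\chi$-module contains a common eigenvector of the $y_i$. By (4), if the $i$-th and $(i+1)$-st eigenvalues are not linked, applying $\Phi_i$ gives a nonzero eigenvector with these two eigenvalues exchanged. We can thus move $\chi'$ to the front. So $\epsilon$ kills no simple module, and $H_\chi\epsilon H_\chi=H_\chi$.

It follows that the ideal $I=\operatorname{Ann}T_\chi$ vanishes if and only if $\epsilon I\epsilon$ does. The latter is the annihilator of $T_{\chi'}\otimes T_{\chi''}$ in $H_{\chi'}\otimes H_{\chi''}$. ∎

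**Proposition 3.3.** *$\Sigma_n$ is empty if $n\le d$, and has dimension $n-d$ if $n>d$.*

*Proof.* Let $n\le d$. A faithful module over the self-injective algebra $F_n$ is a generator. So $V^{\otimes n}$ is a generator, hence so is $T$, and $\Sigma_n=\varnothing$.

Let $n>d$. Divide $\chi$ into *clusters*, the connected components for linkage. If all clusters have size at most $d$, then $\chi\notin\Sigma_n$ by Lemma 3.2. A point of $\Sigma_n$ therefore has at most $n-d$ clusters. A multiset is determined up to finitely many choices by one member of each cluster. So $\dim\Sigma_n\le n-d$.

For the opposite inequality, first take $n=d+1$. The evaluation homomorphism $H\to F_n$, given by $y_1\mapsto1$, is the identity on $F_n$. If $T$ were a generator, then $F_n\otimes_HT=V^{\otimes n}$ would be a generator for $F_n$. But it is not faithful. So $\Sigma_{d+1}\ne\varnothing$ by Lemma 2.2.

The automorphisms $y_i\mapsto ay_i$ (affine case) or $y_i\mapsto y_i+a$ (degenerate case) of $H$ fix $F_n$, and so preserve $\Sigma_{d+1}$. Their orbits are infinite. Hence $\dim\Sigma_{d+1}\ge1$.

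For general $n$, adjoin to any point of $\Sigma_{d+1}$ any $n-d-1$ values not linked to its members. By Lemma 3.2 the result lies in $\Sigma_n$. Thus $\dim\Sigma_n\ge n-d$. ∎

*Proof of Theorem A.* Let $k$ be noetherian.

**Part 1.** Here $\Sigma=\varnothing$, so $T$ is a generator. By Morita's theorem $T$ is finitely generated projective over $S$, and
$$\operatorname{Hom}_S(T,M\otimes_HT)=M\otimes_H\operatorname{End}_S(T)=M.$$
Since $D$ is left adjoint to $\operatorname{Hom}_S(T,-)$, it is fully faithful.

**Part 2.** The ring $Z$ is flat over $k$ with regular fibres of dimension $n$. For a prime $\mathfrak P$ of $Z$ over $\mathfrak p\subset k$,
$$\operatorname{depth}Z_{\mathfrak P}=\operatorname{depth}k_{\mathfrak p}+\dim\bigl(Z\otimes\kappa(\mathfrak p)\bigr)_{\mathfrak P}.$$
By Proposition 3.3, $\Sigma$ has codimension exactly $d$ in every fibre. So this depth is at least $d$ on $\Sigma$, and the value $d$ is attained over a minimal prime of $k$. Thus $\operatorname{grade}(\mathfrak a,Z)=d$. Formula (2) with $B=Z$ gives all the assertions.

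**Part 3.** Let $B$ be the quotient of $Z$ by a regular sequence of length $d-1$ in $\mathfrak a$. Then $\operatorname{grade}(\mathfrak a,B)=1$, so $\mathrm H^1(C\otimes B)\ne0$. Choose a maximal ideal $\mathfrak m$ in its support. Its $\mathfrak m$-adic completion is $\varprojlim_j\mathrm H^1(C\otimes B/\mathfrak m^jB)$, by exactness of completion and the Mittag-Leffler condition. Hence (3) is not surjective for some finite-dimensional quotient ring $B'=B/\mathfrak m^jB$ of $Z$. For $M=H\otimes_ZB'$, this is the map $\operatorname{End}_H(M)\to\operatorname{End}_S(DM)$.

**Arbitrary rings.** Form $T_0$, $S_0$ and $C$ for the standard symmetry over $k_0=\mathbb Z[q^{\pm1}]$ or $\mathbb Z[\hbar]$. For a finitely generated $k_0$-algebra $k$, the complex $C\otimes_{k_0}k$ satisfies the hypotheses of Lemma 2.1. As above, the relevant grade is $N$ or $\infty$. So its $\mathrm H^0$ and $\mathrm H^1$ vanish when $N\ge2$. By filtered colimits they vanish for every $k$.

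Thus $H$ is exactly the algebra of $k$-linear endomorphisms of $T=T_0\otimes k$ commuting with $S_0$. Since $S_0$ acts through $S$, we get $H=\operatorname{End}_S(T)$. ∎

## 4. Proof of Theorem B

Let $k$ be a field, let $c$ be any Hecke symmetry, and assume $\beta\ne0$. Define
$$R(x,y)=c-a_{xy},\qquad a_{xy}=\frac{\beta(y)}{x-y},$$
and let $R_i$ denote its action in tensor positions $i,i+1$. Then
$$R(x,y)R(y,x)=-\frac{g(x,y)g(y,x)}{(x-y)^2},\tag{5}$$
$$R_1(x,y)R_2(x,z)R_1(y,z)=R_2(y,z)R_1(x,z)R_2(x,y).\tag{6}$$
These are the usual Baxterization identities. On expanding, they follow from $a_{xy}+a_{yx}=\theta$ and $a_{xz}(a_{xy}+a_{yz}-\theta)=a_{xy}a_{yz}$.

Define the monodromy operator on $V^{\otimes(n+1)}$, and its entries, by
$$\mathcal T(u)=R_n(y_n,u)\cdots R_1(y_1,u),\qquad \mathcal T(u)(e_i\otimes v)=\sum_j\tau_{ij}(u)v\otimes e_j .$$
Let $Y\subseteq\operatorname{End}_P(T)$ be the $k$-algebra generated by the coefficients of the $\tau_{ij}(u)$ expanded at $u=\infty$.

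For the flip with $\hbar=1$ and $n=1$, we get $\tau_{ij}(u)=\delta_{ij}+e_{ij}/(u-y)$. For general $n$ we get its iterated coproduct. So $Y$ is the image of the Yangian under the action of [DM, §6]. For the standard affine symmetry, the two RTT generating matrices of the quantum loop algebra act by the expansions of $(\tau_{ij}(u))$ at $\infty$ and at $0$. Theorem B therefore follows from Theorem A and the next proposition.

**Proposition 4.1.** *The $\tau_{ij}(u)$ commute with $H$, and $\operatorname{End}_Y(T)=\operatorname{End}_S(T)$.*

*Proof.* Put $K=\operatorname{Frac}Z$, $L=\operatorname{Frac}P$ and $E=L\otimes\operatorname{End}(V^{\otimes n})$.

**Step 1: commutation.** The element $\varphi_r=(y_r-y_{r+1})^{-1}\Phi_r$ acts on $L\otimes V^{\otimes n}$ as $R_r(y_r,y_{r+1})s_r$, where $s_r$ acts on $L$ only. By (6),
$$R_r(y_r,y_{r+1})\,s_r(\mathcal T(u))=\mathcal T(u)\,R_{r+1}(y_r,y_{r+1}).$$
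So the $\tau_{ij}(u)$ commute with $L$ and the $\varphi_r$, which generate $K\otimes_ZH$. In particular $Y\subseteq S$.

By (5) and (6), conjugation by the $\varphi_r$ defines a semilinear action of $\mathfrak S_n=\operatorname{Gal}(L/K)$ on $E$. Its fixed ring is $S_K=K\otimes_ZS$. Galois descent gives $L\otimes_KS_K=E$. In particular $S_K$ has centre $K$.

**Step 2: $LY=E$.** The finite-dimensional $L$-algebra $LY$ contains all the coefficients of the $\tau_{ij}(u)$. Hence $\tau_{ij}(u)\in LY\otimes_LL(u)$, and $LY$ contains their residues.

The residue of $\mathcal T(u)$ at $u=y_1$ has the form $1\otimes\Gamma$, where $\Gamma$ is invertible by (5) and $\beta\neq0$. Its entries are $e_{ij}^{(1)}\sigma\Gamma$, where $\sigma$ moves the last tensor factor to the front. Summing the diagonal entries gives $\sigma\Gamma\in LY$. Its inverse also lies in $LY$, so all $e_{ij}^{(1)}$ lie in $LY$.

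Let $\tau'_{lj}(u)$ be the entries of the monodromy operator for $y_2,\dots,y_n$. Write $R(y_1,u)^{-1}(v\otimes e_l)=\sum_ie_i\otimes b_{li}(u)v$. Then
$$1\otimes\tau'_{lj}(u)=\sum_i\tau_{ij}(u)\,b_{li}(u)^{(1)}\in LY\otimes_LL(u).$$
Induction on $n$ gives $LY=E$. By Step 1, it follows that $KY=S_K$.

**Step 3: the centre of $Y$.** By Step 2, $Y$ is a prime ring satisfying a polynomial identity, and its centre $Z_0$ lies in $K$. Posner's theorem [MR, §13.6] says that $Q=(Z_0\setminus0)^{-1}Y$ is a finite-dimensional central simple algebra over $K_0=\operatorname{Frac}Z_0$. The surjection $K\otimes_{K_0}Q\to S_K$ has simple source, so it is an isomorphism.

Expand the $\tau_{ij}(u)$ in a $K_0$-basis of $Q$. The coordinates are series in $K_0[[u^{-1}]]$. Consider monic polynomials $p(u)$ of degree $n$ whose product with each of these series is a polynomial. This condition is a linear system over $K_0$ in the coefficients of $p$.

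Each $y_r$ is a simple pole of $\mathcal T(u)$, since its residue is $\beta(y_r)$ times a product of invertible operators. So the system has the unique solution $\prod_r(u-y_r)$ over $K$. A unique solution of a linear system over $K_0$ is defined over $K_0$. Thus $K_0$ contains the elementary symmetric functions. Hence $K_0=K$ and $Q=S_K$.

**Step 4: conclusion.** Let $\phi\in\operatorname{End}_Y(T)$ and $s\in S$. Choose $0\ne z\in Z_0$ with $zs\in Y$. Then $z(\phi s-s\phi)=0$. Since $z$ acts injectively on $T$, the map $\phi$ commutes with $s$. ∎

## 5. Proof of Theorem C

Now $k$ is algebraically closed of characteristic zero and $V=k^N$. In this section write $W=W_n$, $T=T_n$, $P=A^{\otimes n}$ and $S=\operatorname{End}_W(T)$.

The algebra $S$ consists of the symmetric tensors in $\operatorname{End}_A(A\otimes V)^{\otimes n}$. These are spanned by the elements $b^{\otimes n}$, which by Newton's identities are polynomials in the elements $\sum_i(b^r)^{(i)}$. So $S$ is the image of $\mathrm U(\mathfrak{gl}_N(A))$, and the target of $\rho_n$ is $\operatorname{End}_S(T)$.

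Let $e\in k\mathfrak S_n$ be the sum of the primitive central idempotents for partitions with at most $N$ rows. By classical Schur–Weyl duality, each of $T=W\otimes_{k\mathfrak S_n}V^{\otimes n}$ and $We$ is a summand of a finite sum of copies of the other. Hence $T$ is projective, its trace ideal is $J=WeW$, and $T$ and $We$ have the same double centralizer.

### 5.1. Three lemmas

**Lemma 5.1.** *Suppose that $z_1,z_2\in J$ are central in $W$, that $z_1$ is injective on $W$, and that $z_2$ is injective on $W/z_1W$. Then $\rho_n$ is bijective.*

*Proof.* If $wT=0$, then $wJ=0$, so $w=0$.

Let $\phi\in\operatorname{End}_S(T)$. Write $z\in J$ as $\sum\lambda_i(v_i)$ with $\lambda_i\in\operatorname{Hom}_W(T,W)$ and $v_i\in T$. For $v\in T$, the map $x\mapsto\lambda_i(x)v$ lies in $S$. Therefore $\phi(zv)=\sum\lambda_i(\phi v_i)v$.

So $\phi z_j=\rho_n(w_j)$ for some $w_1,w_2\in W$. Injectivity gives $z_2w_1=z_1w_2$, whence $w_1=z_1w$ for some $w$. Then $z_1(\phi-\rho_n(w))=0$. As $T$ is projective, $z_1$ is injective on $T$, and $\phi=\rho_n(w)$. ∎

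In the next two lemmas, $A$ is commutative and finitely generated. Then $P$, $W$ and $T$ are finite over the noetherian ring $Z=P^{\mathfrak S_n}$.

**Lemma 5.2.** *All $\rho_n$ are surjective for $A'\times A''$ if and only if this holds for both $A'$ and $A''$.*

*Proof.* For $I\subseteq\{1,\dots,n\}$, let $\epsilon_I\in P$ have $1_{A'}$ in the positions of $I$ and $1_{A''}$ elsewhere. The $\epsilon_I$ with $|I|=j$ are conjugate under $\mathfrak S_n$. Their sum is central in $W$, so it lies in $S$ and commutes with $\operatorname{End}_S(T)$.

Thus $\rho_n$ is surjective if and only if it is surjective on the corner of each $\epsilon_{\{1,\dots,j\}}$. On that corner it is $\rho'_j\otimes\rho''_{n-j}$. Here we use that the endomorphism algebra of an outer tensor product of finitely generated modules is the tensor product of their endomorphism algebras. ∎

**Lemma 5.3.** *Let $\mathfrak P\subset A^{\otimes m}$ be the preimage of a prime $\mathfrak p\subset A$ under multiplication. Then*
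$$\operatorname{depth}(A^{\otimes m})_{\mathfrak P}=m\operatorname{depth}A_{\mathfrak p}+(m-1)\dim A/\mathfrak p .$$

*Proof.* Apply the flat depth formula to the $m$ tensor factors in turn. Each contributes $\operatorname{depth}A_{\mathfrak p}$. The final fibre is $\kappa(\mathfrak p)^{\otimes m}$ localized at the diagonal, which is regular of dimension $(m-1)\operatorname{trdeg}_k\kappa(\mathfrak p)$. ∎

### 5.2. Sufficiency in part 1, and part 3

Vust's theorem [KP, §6] states the following. If $X$ is an endomorphism of a finite-dimensional space $U$, then the commutant on $U^{\otimes n}$ of the centralizer of $X$ in $GL(U)$ is generated by $\mathfrak S_n$ and $X\otimes1\otimes\dots\otimes1$.

Take $A=k[x]/(f)$, $U=A\otimes V$ and $X=x$. The centralizer is connected with Lie algebra $\mathfrak{gl}_N(A)$, so all $\rho_n$ are surjective.

By Lemma 5.2, it remains to treat $A$ with $N\dim A/\mathfrak p\ge2$ for all associated primes. Put $\mathfrak a=J\cap Z$. If $\mathfrak a=Z$, apply Lemma 5.1 with $z_1=z_2=1$.

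Otherwise, each maximal ideal of $Z$ containing $\mathfrak a$ annihilates some simple $W/J$-module $M$. Since $JM=0$, we have $\operatorname{Hom}_W(T,M)=0$. By Clifford theory, $M$ is induced from a closed point $\chi\in(\operatorname{Spec}A)^n$ and an irreducible representation $U$ of its stabilizer $G$. Hence
$$0=\operatorname{Hom}_W(T,M)=\operatorname{Hom}_G(V^{\otimes n},U).$$
If no coordinate of $\chi$ occurred more than $N$ times, $V^{\otimes n}$ would contain every irreducible representation of $G$. So $V(\mathfrak aP)$ lies in the union of the diagonals on which $N+1$ coordinates agree.

By Lemma 5.3 with $m=N+1$, the ring $A^{\otimes(N+1)}$ has depth at least $2$ at every prime on its diagonal. Indeed, the first term is at least $2$ unless $\mathfrak p$ is associated, and in that case the second is. By flatness, $P$ has depth at least $2$ along $V(\mathfrak aP)$. So $\mathfrak a$ contains a $P$-regular sequence $z_1,z_2$, and Lemma 5.1 applies.

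For part 3, take the elements $z_1,z_2$ just constructed for the algebra $k[y]$. They are central in $W$ and lie in $WeW$. The algebra $A$ is flat over $k[y]$, so $W$ is flat over $k[y]^{\otimes n}$. Lemma 5.1 applies again.

### 5.3. Necessity in part 1

Assume that all $\rho_n$ are surjective.

**Step 1. If a maximal ideal $\mathfrak m$ is associated, then $A_{\mathfrak m}$ is artinian and Gorenstein.**

Choose $s\ne0$ with $\mathfrak ms=0$, and suppose the claim fails. Then there are $\mathfrak m$-primary ideals $I'\subsetneq I$ with $s\notin I$:

- If $A_{\mathfrak m}$ is not artinian, take $I=\mathfrak m^j$ and $I'=\mathfrak m^{j+1}$ for large $j$, using Krull's intersection theorem.
- If it is artinian but not Gorenstein, choose a socle element $s'$ independent of $s$. Take the preimages in $A$ of $0\subset ks'\subset A_{\mathfrak m}$.

Put $\ell=\dim_kA/I'$ and $n=N\ell$. Consider the determinant map and the vector
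$$\delta:T\to\textstyle\bigwedge^n(A/I'\otimes V)\cong k,\qquad \omega=(se_1\wedge\dots\wedge se_N)^{\otimes\ell}\in T,$$
where the wedge in $\omega$ denotes an antisymmetrized tensor. An element $X\in\mathfrak{gl}_N(A)$ acts on both the determinant line and $k\omega$ by $\ell\operatorname{tr}(X\bmod\mathfrak m)$. So $\phi(v)=\delta(v)\omega$ is a $\mathfrak{gl}_N(A)$-endomorphism of $T$.

The kernel $T'$ of $T\to(A/I\otimes V)^{\otimes n}$ is $W$-stable. It does not contain $\omega$, because $s\notin I$. Lift a basis of $A/I'\otimes V$ to vectors $v_1,\dots,v_n$ with $v_1\in I\otimes V$. Then $v=v_1\otimes\dots\otimes v_n$ lies in $T'$ and $\delta(v)\ne0$. So $\phi$ does not preserve $T'$, and is not in the image of $\rho_n$. This is a contradiction.

**Step 2. If $A$ is local, artinian and Gorenstein with $\dim\mathfrak m/\mathfrak m^2\ge2$, then $\rho_{N+1}$ is not surjective.**

Let $n=N+1$. By adjunction,
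$$\operatorname{End}_{eWe}(We)=\operatorname{Hom}_W(We\otimes_{eWe}eW,\,W),$$
with homomorphisms of right modules. Under this identification $\rho_n=\operatorname{Hom}_W(\mu,W)$, where $\mu:We\otimes_{eWe}eW\to W$ is multiplication. The algebra $W$ is Frobenius over $k$, so $\operatorname{Hom}_W(-,W)$ is an exact duality on finite-dimensional modules. Hence $\rho_n$ is surjective only if $\mu$ is injective.

Suppose that $\mu$ is injective. A free presentation of $eW$ over $eWe$ then gives an exact sequence
$$(We)^{r_2}\to(We)^{r_1}\to W\to W/J\to0.\tag{7}$$
Here $1-e$ is the antisymmetrizer. So $W/J\cong A$, with $P$ acting through multiplication and $\mathfrak S_n$ acting by the sign.

Let $k_{\rm sgn}$ be the residue field of $P$, regarded as a right $W$-module with the sign action. It is killed by $e$, so (7) gives
$$0=\operatorname{Tor}_2^W(k_{\rm sgn},W/J)\cong\operatorname{Tor}_2^P(k,A)^{\mathfrak S_n}.$$
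The two signs cancel in this isomorphism.

We now construct a nonzero invariant. Let $\mathfrak n$ be the maximal ideal of $P$ and $\mathfrak d=\ker(P\to A)$. Choose $a,b\in\mathfrak m$ independent modulo $\mathfrak m^2$, and write $a_i,b_i$ for their copies in the $i$-th factor. In the graded-commutative algebra $\operatorname{Tor}^P(k,A)$, whose degree one part is $\mathfrak d/\mathfrak n\mathfrak d$, the element
$$\xi=\sum_{i<j}[a_i-a_j]\,[b_i-b_j]$$
is $\mathfrak S_n$-invariant. Its image in $\operatorname{Tor}_2^P(k,k)$ comes from
$$\sum_{i<j}(a_i-a_j)\wedge(b_i-b_j)\in\textstyle\bigwedge^2(\mathfrak n/\mathfrak n^2).$$
This is nonzero, since the coefficient of $a_1\wedge b_2$ is $-1$. For every noetherian local ring, the natural map $\bigwedge(\mathfrak n/\mathfrak n^2)\to\operatorname{Tor}^P(k,k)$ is injective [Se]. So $\xi\neq0$, a contradiction.

Step 2 applies in particular to $k[a,b]/(a^2,b^2)$.

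An artinian localization $A_{\mathfrak m}$ at a maximal ideal is a direct factor of $A$. By Steps 1 and 2 and Lemma 5.2, each associated maximal ideal therefore gives a factor $k[x]/(x^r)$. The product of these finitely many factors has the form $k[x]/(f)$. The complementary factor $A'$ has no associated maximal ideal. This completes the proof for $N\ge2$.

**Step 3. If $N=1$, then $A'$ has no associated prime of dimension one.**

By Lemma 5.2 we may assume $A=A'$. Suppose such a prime exists. Take $n=2$ and let $\mathfrak d\subset P$ be the diagonal ideal. Lemma 5.3 gives $\operatorname{grade}(\mathfrak d,P)=1$, so $\operatorname{Ext}^1_P(P/\mathfrak d,P)\ne0$. Hence some $P$-linear map $\psi:\mathfrak d\to P$ is not multiplication by an element of $P$.

Here $T=P$ and $S=Z$, and the map $\phi(h)=\psi(h-s_1h)$ is $Z$-linear. If $\phi=\rho_2(p+p's_1)$, then $2\psi(h)=(p-p')h$ for all antisymmetric $h$. These generate $\mathfrak d$, contradicting the choice of $\psi$. This proves part 1.

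### 5.4. Part 2

If $A=k\times\dots\times k$, then $W$ is finite-dimensional and semisimple. The functor sends the simple modules it does not kill to pairwise non-isomorphic simple modules. Different degrees $n$ are separated by the action of the identity matrix. So the functor is full.

Otherwise $\mathfrak m\ne\mathfrak m^2$ for some maximal ideal, and $A$ surjects onto $k[x]/(x^2)$. Take $n=N+1$ and the right $W$-module
$$M=\mathrm{sgn}\otimes k[x_1,\dots,x_n]\big/\bigl((x_1,\dots,x_n)^2+(x_1+\dots+x_n)\bigr).$$
Its degree one part $M'$ is a submodule, irreducible of type $(2,1^{N-1})$ for $\mathfrak S_n$. The quotient $M/M'$ has type $(1^{N+1})$.

The exact functor $SW_N$ kills $M/M'$ but not $M'$. So $SW_N(M)\cong SW_N(M')\ne0$. However, $M$ is generated by a vector of sign type and $M'$ contains none, so $\operatorname{Hom}_W(M,M')=0$. Thus $SW_N$ is not full. ∎
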